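\documentclass{article}

\usepackage[total={6in, 8in}]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{clip}

\title{Uncoupled learning in games without limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Natural learning dynamics can be trapped forever by a cycle. Three reasons are commonly given for why this cannot be avoided: players do not know each other's payoffs, continuous dynamics are constrained by topology, and Nash equilibria are hard to compute. We show that, once the precision of the payoffs is fixed, these three restrictions together do not force cycling. For two-player games with $b$-bit payoffs and at least three strategies per player, we construct a Lipschitz differential equation on the space of mixed profiles which (1) is uncoupled and uses no memory, randomness or auxiliary variables, (2) can be evaluated exactly in polynomial time, and (3) converges to an exact Nash equilibrium from every starting point of every game. In nondegenerate games its chain recurrent set is exactly the set of equilibria, so a unique equilibrium is globally asymptotically stable. For any number of players and arbitrary real payoffs in $[0,1]$, the construction gives convergence to $\varepsilon$-Nash equilibria, with evaluation time polynomial in the size of the game and $\log(1/\varepsilon)$. Along the way we show that all cycles can be removed from an End-of-Line graph, in polynomial time, without changing its sources and sinks.
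\end{abstract}

\section{Introduction} \label{sec:intro}

Shapley \cite{shapley64} found a $3\times3$ game in which fictitious play circles the unique Nash equilibrium forever, and Jordan \cite{jordan} found a three-player game with the same behavior. Biggar and Papadimitriou \cite{bp} recently studied such cycles in general. They give a spectral test for the stability of a cycle, and show that the best-response and replicator dynamics have the same stable cycles. Their work belongs to a program \cite{pp} which takes the limit sets of dynamics, rather than equilibria, as the outcomes of a game.

Behind this program is the view that cycling is not a defect of a few particular dynamics, and that no redesign would remove it. There are three arguments for this view.

The first concerns \emph{information}. A dynamic is \emph{uncoupled} if each player's motion depends on the current mixed profile and on her own payoffs only. Hart and Mas-Colell \cite{hm03} proved that no smooth uncoupled dynamic makes the equilibrium a hyperbolic attractor in all games near Jordan's. The second concerns \emph{topology}. Milionis, Papadimitriou, Piliouras and Spendlove \cite{mpps} exhibited a degenerate game in which no continuous dynamic has the Nash equilibria as its chain recurrent set. The third concerns \emph{computation}. Finding an equilibrium is PPAD-complete \cite{dgp,cdt}, so the dynamic that heads straight for an equilibrium is intractable even to evaluate at one point. Biggar, Papadimitriou and Piliouras \cite{bpp} conjectured that this holds for every dynamic that always converges to equilibrium.

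Each argument leaves a gap, and one might expect the gaps to close when the restrictions are imposed together. This is the question we study: \emph{can a dynamic be uncoupled, continuous and efficiently computable, and still converge to a Nash equilibrium from every starting point?}

\subsection*{Our contributions}

The answer is yes. Our main result (Theorem~\ref{thm:two}) is that \emph{for $m\times n$ games with $m,n\ge3$ and $b$-bit payoffs, there is an uncoupled Lipschitz dynamic, computable in time polynomial in $m$, $n$ and $b$, under which every trajectory in every game converges to a Nash equilibrium.} The state is the mixed profile and nothing else. In nondegenerate games the convergence is of the strongest kind considered in \cite{mpps,bpp}: the chain recurrent set is the set of equilibria, and a continuous Lyapunov function strictly decreases everywhere else. In these games there are no periodic orbits, no heteroclinic cycles and no chaos.

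For any number of players we obtain \emph{an uncoupled polynomial-time dynamic that always converges to an $\varepsilon$-Nash equilibrium, for all real payoffs in $[0,1]$} (Theorem~\ref{thm:many}). If efficiency is not required, we obtain exact equilibria for any finite family of games (Theorem~\ref{thm:finite}).

The proof has three steps. A flow that follows the Lemke--Howson graph is trapped by the cycles of that graph, and locally a long cycle looks like a path. In Section~\ref{sec:sort} we splice all the cycles into the paths without finding any of them. In Section~\ref{sec:flow} we turn the resulting graph into a flow with no recurrence except rest points. Section~\ref{sec:uncouple} makes the dynamic uncoupled. We place a copy of this flow \emph{for every possible game} in the same strategy space. A player takes part in a copy only if it has her own payoffs, and a single player who refuses is enough to destroy the copy's recurrence.

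These theorems are about what is possible, and the dynamics are not models of behavior. Players communicate through the digits of their mixed strategies, they sometimes move against their own interest, and convergence can take exponential time. The rule also depends on the precision $b$ (or on $\varepsilon$), which is common knowledge. We do not obtain exact convergence for all real payoffs at once.

\subsection{Related work} \label{sec:related}

We use the model of Hart and Mas-Colell \cite{hm03}. Their theorem concerns continuously differentiable dynamics, hyperbolic equilibria and a continuum of games, so it does not conflict with ours. Uncoupled procedures are known to reach equilibria when they may use randomness and memory \cite{fy,gl,hm06}, and auxiliary state variables can stabilize a given mixed equilibrium locally \cite{ts}. The idea that play can carry messages about payoffs is familiar from the communication complexity of equilibria \cite{cs,hmansour}. The difficulty in our setting is that there is nowhere to store a message. The initial state may encode false payoffs, and the dynamic must recover from every such state continuously. We know of no earlier uncoupled, memoryless and continuous dynamic with global convergence in general games, efficient or not.

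For coupled dynamics, Milionis et al.\ \cite{mpps} gave an exponential-time construction in nondegenerate games and conjectured that intractability is inherent. The Impossibility Conjecture of \cite{bpp} makes this precise: a polynomial-time Nash-convergent dynamic would imply $\mathrm{P}=\mathrm{PPAD}$. That paper also shows that the dynamic and its Lyapunov function cannot both be tractable unless $\mathrm{PPAD}=\mathrm{CLS}$; we do not compute a Lyapunov function. A very recent preprint of Wang \cite{wang} announces polynomial-time continuous updates with global Nash convergence in finite games. We have not been able to consult its text or compare the constructions, and we claim no priority for the existence of a tractable convergent dynamic when the whole game is known to everyone. Our proofs do not rely on that work.

Two of our tools have clear ancestors. Embedding a path in a vector field, with a counterflow beside it, goes back to Hirsch, Papadimitriou and Vavasis \cite{hpv}, and is central to \cite{dgp}. Exchanging the continuations of two paths where they cross is due to Chen and Deng \cite{cd}, who used it to make a graph planar. We use such exchanges to make a graph acyclic.

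\subsection*{Preliminaries}

A game has $N\ge2$ players, and throughout the paper player $i$ has $n_i\ge3$ strategies. We record a mixed strategy by the probabilities of all pure strategies but the last. Thus player $i$ chooses from $X^i=\{x^i\in\real^{n_i-1}:x^i\ge0,\ \sum_kx^i_k\le1\}$, the strategy space is $X=\prod_iX^i\subset\real^d$ with $d\ge4$, and the origin is a pure profile. The \emph{regret} of a player at $x$ is the most she can gain by deviating. A profile is an $\varepsilon$-Nash equilibrium if all regrets are at most $\varepsilon$. A two-player game is \emph{nondegenerate} if no mixed strategy has more pure best responses than the size of its support.

We write $|\cdot|$ for the maximum norm. Distances and closed balls $B(p,r)$ refer to this norm, and $\cl(s)=\min(1,\max(0,s))$. The length of the input is $L$, and $\poly$ stands for a polynomial in $L$. Our small parameters have the form $2^{-\poly}$. The notation $s'\ll s$ means that the polynomial for $s'$ is chosen sufficiently large, after $s$ and everything constructed before $s'$. We use three standard facts \cite{schrijver,lenstra}.
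\begin{itemize}
\item[(F1)] Disjoint segments (or points) whose endpoints have $\poly$ bits are at least $2^{-\poly}$ apart. Distances to segments can be computed exactly by linear programming.
\item[(F2)] A fraction with denominator at most $K$ can be recovered in polynomial time from any approximation with error less than $1/(2K^2)$.
\item[(F3)] Integer linear programs with a fixed number of variables can be solved in polynomial time.
\end{itemize}

\subsubsection*{Dynamical systems}

Let $\phi_t$ be the forward flow of a Lipschitz vector field. Consider a nonempty compact set $\Lambda$ with $\phi_t(\Lambda)=\Lambda$ for all $t\ge0$. It is (internally) \emph{chain transitive} if any two of its points can be joined inside $\Lambda$ by arbitrarily long pieces of trajectory separated by arbitrarily small jumps. The following facts are standard \cite[Section~5]{benaim}.
\begin{itemize}
\item[(D1)] Chain transitive sets are connected. The limit set of a bounded trajectory is chain transitive.
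\item[(D2)] Let $\Lambda$ be chain transitive. A closed subset of $\Lambda$ that is mapped into its relative interior at all positive times is empty or equal to $\Lambda$. Consequently, if a continuous function $f$ strictly decreases along trajectories in $\Lambda$ while $s<f<s'$, then either $f\le s$ on all of $\Lambda$ or $f\ge s'$ on all of $\Lambda$. If $f$ strictly decreases except at finitely many values, it is constant on $\Lambda$.
\end{itemize}
We also use an elementary consequence of convexity.
\begin{itemize}
\item[(D3)] If $C$ is convex and $\dot x=\sum_k\lambda_k(q_k-x)$ with $q_k\in C$ and $\lambda_k\ge0$, then the right derivative of $\dist(x,C)$ is at most $-(\sum_k\lambda_k)\dist(x,C)$.
\end{itemize}

\subsection{Uncoupled, tractable and gradient-like dynamics}

\begin{defn}
A dynamic is \emph{uncoupled} if it has the form $\dot x^i=V^i(x;a_i)$, where $a_i$ is the payoff table of player $i$, and it leaves $X$ forward invariant. A function depending on an input of length $L$ is \emph{tractable} if it is Lipschitz with constant $2^{\poly}$, and its value at a rational point is rational and can be computed exactly in time polynomial in $L$ and the length of the point. A dynamic is tractable if each $V^i$ is.
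\end{defn}

Both parts of tractability matter. Without exactness, any dynamic could be made easy to evaluate by slowing it down enormously. Without the Lipschitz bound, its hard part could be hidden in a region containing no short rational points.

\begin{defn}
A vector field is \emph{gradient-like} if it has finitely many rest points and every chain transitive set is a single rest point.
\end{defn}

By (D1), every bounded trajectory of a gradient-like field converges. On a compact forward invariant set, the chain recurrent set is the union of the chain transitive sets, so it consists of the rest points. Conley's theorem \cite{conley,hurley} then provides a continuous \emph{Lyapunov function} which strictly decreases along every nonconstant trajectory. In particular, a unique rest point is globally asymptotically stable.

\section{Removing the cycles from an End-of-Line graph} \label{sec:sort}

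We begin with the combinatorial object behind the class PPAD \cite{papa94}.

\begin{defn}[Line system]
A \emph{line system} is a directed graph on a subset of $\{0,\dots,M-1\}$, where $M=2^{\poly}$, with in-degrees and out-degrees at most one and no isolated vertices. Membership, the successor $S(v)$ and the predecessor $P(v)$ are computable in polynomial time. One source, the \emph{root}, is given. All other sources and all sinks are called \emph{ends}.
\end{defn}

A line system is a disjoint union of paths and cycles. If $S$ were increasing, with the sources first and the sinks last, there could be no cycles. We therefore sort $S$. This takes exponentially many exchanges, but each of them can be computed by itself.

\begin{thm} \label{thm:sort}
Every line system can be transformed in polynomial time into a line system with the same sources and sinks and no cycles.
\end{thm}
\begin{proof}
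Add $2M$ to the name of each sink, and $M$ to the name of each vertex that is neither a source nor a sink. The sources now come first and the sinks last. Call a vertex a \emph{tail} if it has a successor and a \emph{head} if it has a predecessor, and name each arc by its tail.

List the arcs in increasing order of tail, and sort the list by head using insertion sort. When the turn of arc $v$ comes, the arcs with smaller tails are at the front of the list, sorted by head. The arc $v$ is exchanged with those of them whose head exceeds $S(v)$, in decreasing order of head.

Enumerate the pairs $(v,j)\in\{0,\dots,3M-1\}^2$ with $v$ increasing and, for each $v$, with $j$ decreasing. Number them $k=1,\dots,T$, where $T=9M^2$. If the $k$th pair consists of a tail $v$ and a head $j$ with
\[
P(j)<v\quad\text{and}\quad j>S(v),
\]
let $\pi_k$ be the transposition of $v$ and $P(j)$. Otherwise let $\pi_k$ be the identity. The nontrivial $\pi_k$ are exactly the exchanges made by insertion sort, in order, and $\pi_k$ is computable from $k$ in polynomial time.

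Keep the old vertices, and add a vertex $(v,k)$ for each tail $v$ and $0\le k\le T$. Replace the old arcs by
\[
v\to(v,0),\qquad (v,k-1)\to(\pi_k(v),k),\qquad (v,T)\to S(v).
\]
Each $\pi_k$ is an involution, so this is a line system with the same sources and sinks.

If arc $v$ is in position $i$ of the list before step $k$, then $\pi_k(v)$ is in position $i$ after it. Hence the path leaving the $i$th smallest tail next meets an old vertex at the $i$th smallest head. Let $q\ge1$ be the number of sources. The $i$th smallest tail is the $i$th smallest old vertex, while the $i$th smallest head is the $(i+q)$th. So old vertices strictly increase along every walk. Any cycle would contain an old vertex, so there are none.
\end{proof}

\section{From lines to flows} \label{sec:flow}

In this section we turn a line system into a flow with one rest point for each end. We draw the lines in a horizontal hyperplane and let most points fall to a floor, where they slide to the root and are lifted. Each line carries two currents. The upper one attracts and runs forward to the sink. The lower one separates points that rise from points that fall, and runs backward to the source. A cycle in the graph would make both currents periodic, which is why we need Theorem~\ref{thm:sort}.

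\begin{thm} \label{thm:flow}
Let $4\le D\le\poly$, and let $v\mapsto y(v)\in\rat^D$ be an injective map on the ends of a line system. Suppose that the map, its inverse and membership in its image are computable in polynomial time. Then there is a tractable gradient-like vector field $U$ on $\real^D$ whose rest points are exactly the points $y(v)$. If $v$ is a sink then $y(v)$ is asymptotically stable. Moreover $U(y)=-y$ for $|y|\ge R$, where $R=2^{\poly}$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:sort} we may assume that there are no cycles.

(\emph{Drawing the graph.}) Give each vertex that is not an end the position $y(v)=(R_0+v,0,\dots,0)$, where $R_0=2^{\poly}$ exceeds the norms of the prescribed positions. Let $K=2^{\poly}$ bound the absolute values and denominators of all coordinates. Take $t\ll1/K$, put $E(y)=\sum_{k=1}^Dt^{k-1}y_k$, and replace the first three coordinates by
\[
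E(y),\qquad E(y)+t^Dy_2,\qquad E(y)+t^Dy_3.
\]
This is an invertible linear change of coordinates, and it preserves the field $-y$, so we may work in the new coordinates. Any number within $t^D$ of one of the first three coordinates of $y(v)$ now determines $v$ in polynomial time. Indeed, we recover the old $y_1$ by (F2), subtract it, divide by $t$, and repeat.

Write $y=(w,z)$ with $w\in\real^{D-1}$, and let $w_0$ be the $w$-position of the root. Draw the arc $v\to v'$ in $\real^{D-1}$ as three directed segments leading from $w(v)$ to $w(v')$. The first changes coordinate~1, the second changes coordinate~2, and the third changes all remaining coordinates. Their first three coordinates have the patterns
\[
(*,v,v),\qquad(v',*,v),\qquad(v',v',*),
\]
where a vertex indicates a coordinate fixed at its value for that vertex. Any two patterns have a fixed coordinate in common. Comparing it shows that distinct segments can meet only if they are consecutive on a line, and then they meet only in their common endpoint.

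By (F1), choose $\delta\ll t^D$ so that nonconsecutive segments are more than $20\delta$ apart, as are a segment and any endpoint not on it. For a segment $e$ let $d_e(w)=\dist(w,e)/\delta$, and let $m=\min_ed_e$. Say that $e$ is \emph{near} $w$ if $d_e(w)<6$. At most two segments are near $w$, and if there are two they are consecutive. To find them, decode each of the first three coordinates of $w$ and test the arcs at the resulting vertices.

(\emph{The field.}) Where $m\le5$ we define a forward target $\tau^+(w)$ and a backward target $\tau^-(w)$. If only one segment is near, these are its final and initial points. If $e=[q_0,q_1]$ and its successor $f=[q_1,q_2]$ are near, put
\begin{align*}
\tau^+&=q_1+\max\{\cl(2-d_f),\cl(d_e-5)\}\,(q_2-q_1),\\
\tau^-&=q_1+\max\{\cl(2-d_e),\cl(d_f-5)\}\,(q_0-q_1).
\end{align*}
The definitions agree when one of the two distances reaches $6$, because the other is then at most $5$. From the formulas,
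\begin{equation} \label{eq:target}
\tau^+\in e\quad\text{if $d_e\le5$ and the successor $f$ of $e$, if any, has $d_f\ge2$.}
\end{equation}
The same holds for $\tau^-$ with the predecessor. Define
\begin{gather*}
\chi=\cl(5-m),\qquad\psi=\cl(4-m),\qquad\lambda=\cl(2-|w-w_0|/\delta),\\
\alpha=\cl(z),\qquad\beta=\cl(-3-z),\qquad g(z)=\max(2-|z|,\,-5-z).
\end{gather*}
Note that $\psi=1$ wherever $\lambda>0$. Consider the tractable field
\begin{equation} \label{eq:model}
\begin{aligned}
\dot w&=\chi\alpha\,(\tau^+-w)+\chi(1-\alpha)(1-\beta)\,(\tau^--w)+\beta\,(w_0-w),\\
\dot z&=(1-\psi)(-5-z)+(\psi-\lambda)\,g(z)+\lambda\,(2-z).
\end{aligned}
\end{equation}
For a sink $v$, the field near $(w(v),2)$ is $(w(v)-w,\,2-z)$, so this point is asymptotically stable. For a source $v$ other than the root, $(w(v),-2)$ is a rest point. Let $\Lambda$ be a chain transitive set. We show that it is one of these points.

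If $2<m<5$, then by \eqref{eq:target} both targets lie on every segment attaining the minimum $m$. So (D3) gives
\begin{equation} \label{eq:shell}
\text{$m$ strictly decreases while $2<m<5$ and $z\ge-3$.}
\end{equation}

(\emph{Claim:} if $m\le3$ and $\dot w=\tau^+-w$ on $\Lambda$, then $w$ is constant on $\Lambda$ and is the position of a sink. The same holds for $\tau^-$ and sources.)

For a segment $e$, let $m_e$ be the minimum of $d_f$ over $f=e$ and all later segments on the same line. By \eqref{eq:target} and (D3), $m_e$ strictly decreases while $2<m_e<5$. By (D2), either $m_e\le2$ on $\Lambda$ or $m_e\ge5$ on $\Lambda$. The first alternative holds for some $e$. Take the last such $e$ on its line. On $\Lambda$ we then have $d_e\le2$, and $d_f\ge5$ for all later $f$. So $\tau^+\in e$ and $d_e$ decays exponentially, which forces $d_e=0$ on the compact invariant set $\Lambda$. But then $\tau^+$ is the final point of $e$, and for the same reason $w$ equals this point. A successor $f$ of $e$ would have $d_f=0$, so $e$ has none. The backward case is symmetric.

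(\emph{Claim:} $\Lambda$ is one of the listed rest points.)

Let $Q=\{m\le3,\ z\ge1\}$. In $Q$ we have $\dot w=\tau^+-w$ and $\dot z=2-z$. With \eqref{eq:shell}, this shows that $Q$ is mapped into its interior. If $\Lambda$ meets $Q$ then it lies in $Q$. Hence $z=2$ on $\Lambda$, and by the first claim $\Lambda$ is the point of a sink.

Otherwise $\Lambda$ contains no point whose trajectory reaches $Q$. This excludes every point with $m\le3$ and $z>-2$, because $m\le3$ is preserved and $\dot z\ge g(z)>0$ while $-2<z\le1$. It also excludes every point with $|w-w_0|\le2\delta$. There $m\le2$, and $\dot w=w_0-w$ as long as $z\le0$. If $z$ stayed at most $-2$, we would eventually have $\lambda=1$ and $\dot z\ge4$, which is impossible.

So $\lambda=0$ on $\Lambda$, and $\dot z<0$ there when $-5<z<-2$. By (D2), either $z\le-5$ on $\Lambda$ or $z\ge-2$ on $\Lambda$. In the first case $\dot w=w_0-w$, so $w=w_0$, which we have excluded. In the second case, \eqref{eq:shell} gives $m\ge5$ on $\Lambda$ or $m\le2$ on $\Lambda$. If $m\ge5$ then $\dot z\le-3$ throughout $\Lambda$, which is impossible. Hence $m\le2$, so $z=-2$ and $\dot w=\tau^--w$. By the first claim $w$ is the position of a source, and this source is not the root.

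(\emph{Placing the rest points.}) Let $z(v)$ be the last coordinate of $y(v)$. Put $j_v=z(v)-2$ for a sink and $j_v=z(v)+2$ for any other end, and let
\[
J(w)=\sum_vj_v\,\max\bigl(0,\,1-\|w-w(v)\|_2^2/\delta^2\bigr)^2.
\]
At most one term is nonzero, and both $J$ and $\nabla J$ are tractable. Push \eqref{eq:model} forward by the shear $(w,z)\mapsto(w,z+J(w))$. The resulting field $U_0$ is tractable and gradient-like, and has the required rest points.

Its $w$-component is a nonnegative combination of vectors pointing to targets of norm $2^{\poly}$, and its $z$-component differs from $-z$ by at most $2^{\poly}$. So there is $R_1=2^{\poly}$, larger than the norms of the rest points, such that $U_0$ moves no coordinate of absolute value at least $R_1$ outward. Put $U=(1-s)U_0-sy$ with $s=\cl(|y|-R_1)$. Then $|y|$ strictly decreases while it exceeds $R_1$. All compact invariant sets of $U$ therefore lie where $U=U_0$, and $U$ is the required field.
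\end{proof}

\subsection{Merging rest points}

In a degenerate game, many ends can stand for the same equilibrium. We will place them close together and shrink their neighborhood to a point. This may destroy the Lyapunov function, but it preserves convergence.

\begin{lem} \label{lem:merge}
Let $U$ be as in Theorem~\ref{thm:flow} and let $\rho=2^{-\poly}$. Let $Y$ be a set of rational points with $\poly$ bits, pairwise more than $10D\rho$ apart. Suppose that the point of $Y$ within $5D\rho$ of a given point, if any, can be found in polynomial time. Suppose also that each rest point of $U$ has distance less than $\rho$ or more than $5D\rho$ from $Y$. Then there is a tractable field $U'$, equal to $-y$ outside a ball of radius $2^{\poly}$, all of whose trajectories converge. Its rest points are the points of $Y$ and the rest points of $U$ that are far from $Y$.
\end{lem}
\begin{proof}
Let $q(v)=\sum_k|v_k|^3/\sum_kv_k^2$, which we use in place of the Euclidean norm to keep values rational. It is positively homogeneous, it is $C^2$ away from $0$, and $|v|/D\le q(v)\le|v|$. The function $G(s)=s+\max(0,4\rho-s)^2/(16\rho)$ has $G(0)=\rho$ and $G'\ge1/2$, and equals $s$ for $s\ge4\rho$. For $y^*\in Y$ and $0<q(v)\le4\rho$ put
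\[
\Psi(y^*+v)=y^*+\frac{G(q(v))}{q(v)}\,v,\qquad\omega(y^*+v)=\frac{q(v)}{4\rho}.
\]
Elsewhere let $\Psi$ be the identity and $\omega=1$. Then $\Psi$ is a diffeomorphism from $\real^D\setminus Y$ onto the complement of the sets $O(y^*)=\{y^*+v:q(v)\le\rho\}$, where $q(0)=0$. Define $U'=\omega\,(D\Psi)^{-1}(U\circ\Psi)$ off $Y$, and $U'=0$ on $Y$.

This field can be evaluated exactly. The derivative of $\Psi^{-1}$ is bounded and locally Lipschitz, with constants $2^{\poly}$, and $\Psi$ has local Lipschitz constant $2^{\poly}/\omega$. The factor $\omega$ therefore makes $U'$ tractable.

The map $\Psi$ sends trajectories of $U'$ to reparametrized trajectories of $U$. If the trajectory of $U$ from $\Psi(y)$ meets one of the sets $O(y^*)$, then the trajectory of $U'$ from $y$ converges to the center of the first one met. Otherwise both converge to a rest point far from $Y$.
\end{proof}

\section{Uncoupling the dynamic} \label{sec:uncouple}

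The flow of the previous section depends on the whole line system, and so on everyone's payoffs. We now remove this dependence. We state the result abstractly, so that it covers both exact and approximate equilibria.

\begin{defn}[Search scheme]
Fix $K=2^{\poly}$. A \emph{grid point} is a point of $X$ whose coordinates have a common denominator at most $K$. Each player has a \emph{type} $a_i\in\{1,\dots,2^L\}$, which encodes her payoff table, and $a=(a_1,\dots,a_N)$. A \emph{search scheme} consists of the following polynomial-time data.
\begin{enumerate}
\item A test, depending only on $a_i$, of whether player $i$ \emph{accepts} a grid point. We write $Z_a$ for the set of grid points accepted by all players.
\item For each $a$, a line system $\Gamma_a$ and a map $v\mapsto x(v)$ from its ends to $Z_a$.
\item A test that designates some points of $Z_a$ as \emph{simple}. A simple point is the image of at most one end, and we can find this end or detect its absence.
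\item If $d=4$, an algorithm that finds a point of $Z_a$.
\end{enumerate}
\end{defn}

\begin{thm} \label{thm:scheme}
Every search scheme has a tractable uncoupled dynamic with the following properties for each $a$.
\begin{enumerate}
\item The set of rest points is $Z_a$, and every trajectory converges to one of them.
\item If all points of $Z_a$ are simple, the dynamic is gradient-like.
\item If in addition $d\ge5$ and $0\notin Z_a$, then $x(v)$ is asymptotically stable for every sink $v$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. Each player has a \emph{home} which encodes her type, and by default she moves toward it. Around the home $p$ of each type profile we build a thin \emph{star}, with spikes reaching out to points of $Z_a$. Inside the star, the direction of $x-p$ follows the flow of Section~\ref{sec:flow}, and the state climbs a spike when that flow comes to rest. A player who finds herself in a star that misstates her type ignores it and continues home.

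\subsection{Homes and stars}

Choose powers of two
\[
1/K\gg t\gg c_1\gg c_2\gg\sigma\gg\gamma\gg r\gg\varrho,
\]
and put $c_i=c_2$ for $i>2$. The home of player $i$ is
\[
p^i=(c_i-t\sigma a_i,\ \sigma a_i,\ \sigma,\dots,\sigma),
\]
and the home of $a$ is $p=(p^1,\dots,p^N)$. We have $B(p,r)\subset X$. The affine functions
\[
f_i(x)=x^i_1+t\,x^i_2-c_i
\]
vanish at every home. A \emph{spoke} is a segment $[p,x^*]$ from a home to a grid point. The \emph{spike} $C(p,x^*)$ is the convex hull of $x^*$ and $B(p,\varrho)$, and $C^j(p,x^*)$ is its projection to $X^j$.

\begin{lem} \label{lem:spokes}
\begin{enumerate}
\item[(a)] Distinct spokes can meet only in a common endpoint.
\item[(b)] Let $p,\bar p$ be homes with $p^j\ne\bar p^j$, and let $x^*$ be a grid point. Every $x$ within distance $r$ of $[\bar p,x^*]$ has $|x^j-p^j|\ge\gamma$. Every $x\in C(\bar p,x^*)$ has $\dist(x^j,C^j(p,x^*))\ge\gamma|x-x^*|$.
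\item[(c)] If $x$ is not a grid point, there is at most one pair $(p,x^*)$ with $x\in C(p,x^*)$ and $|x-p|\ge r/2$. For rational $x$ it can be found in polynomial time.
\end{enumerate}
\end{lem}
\begin{proof}
For a grid point $x^*$ write $f_i(x^*)=\alpha_i-c_i$. By (F2), $\alpha_i$ determines the first two coordinates of player $i$. It is either $0$ or at least $t/K$, so $|f_i(x^*)|\ge c_2$. For a second grid point $\bar x$ we have
\begin{equation} \label{eq:det}
f_1(x^*)f_2(\bar x)-f_1(\bar x)f_2(x^*)=(\alpha_1\bar\alpha_2-\bar\alpha_1\alpha_2)+c_1(\alpha_2-\bar\alpha_2)+c_2(\bar\alpha_1-\alpha_1).
\end{equation}
Each bracket has absolute value at most $4$, and is either $0$ or at least $(t/K)^2$ in absolute value. As $t\gg c_1\gg c_2$, the expression \eqref{eq:det} has absolute value at least $c_2(t/K)^2$ unless $\alpha_1=\bar\alpha_1$ and $\alpha_2=\bar\alpha_2$. This uses only that the four coordinates of $\bar x$ involved lie in $[0,1]$ and have a common denominator at most $K$.

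(a) Suppose $(1-s)p+sx^*=(1-\bar s)\bar p+\bar s\bar x$. Then $sf_i(x^*)=\bar sf_i(\bar x)$ for all $i$. If one of $s,\bar s$ is zero then both are, and $p=\bar p$. Otherwise \eqref{eq:det} vanishes, so $f_1(x^*)=f_1(\bar x)$ and $s=\bar s$. Hence all $f_i$ agree at $x^*$ and $\bar x$, and so do the first two coordinates of every player. The other coordinates agree because they are the same at all homes. Thus $x^*=\bar x$, and $p=\bar p$ unless $s=1$.

(b) The function $f_j$ vanishes at $p^j$ and $\bar p^j$ but not at $x^{*j}$, so these three points are not collinear. The first assertion follows from (F1). For the second, consider the infinite cone with apex $x^{*j}$ generated by $B(p^j,\varrho)$. It contains $C^j(p,x^*)$. Its part within distance $1$ of $X^j$ lies within $O(\varrho/c_2)$ of the ray from $x^{*j}$ through $p^j$. So the cone has distance at least $\gamma$ from $B(\bar p^j,\varrho)$. Scaling about $x^{*j}$ gives the claim, since $X$ has diameter $1$.

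(c) Suppose $x=(1-s)(p+v)+sx^*$ with $|v|\le\varrho$ and $|x-p|\ge r/2$. Then $r/4\le s<1$, and
\[
|f_i(x)-sf_i(x^*)|\le2(1-s)\varrho.
\]
Use (F3) to find four numbers $\bar x^1_1,\bar x^1_2,\bar x^2_1,\bar x^2_2\in[0,1]$, with a common denominator at most $K$, such that
\[
|f_1(x)f_2(\bar x)-f_1(\bar x)f_2(x)|\le8\varrho.
\]
After clearing the denominator this is an integer program in five variables, and $x^*$ provides a solution. For any solution, \eqref{eq:det} is at most $64\varrho/r$ in absolute value, so $f_1(\bar x)=f_1(x^*)$.

Thus we can compute $\tilde s=f_1(x)/f_1(x^*)$, which is within $2(1-s)\varrho/c_2$ of $s$. The numbers $f_i(x)/\tilde s$, and $(x^i_k-(1-\tilde s)\sigma)/\tilde s$ for $k\ge3$, approximate $f_i(x^*)$ and $x^{*i}_k$ within $O(\varrho/(rc_2))$. So (F2) recovers $x^*$. Finally $x^*+(x-x^*)/(1-\tilde s)$ is within $O(\varrho/c_2)$ of $p$, and rounding recovers $p$. For arbitrary $x$, we run this procedure and check its output.
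\end{proof}

By (a) and (F1), we may assume that disjoint spokes are at least $\gamma$ apart, as are a spoke and any home or grid point not on it.

We now choose the \emph{tips} of $a$. If $0\in Z_a$, the only tip is $0$. Otherwise, if $d=4$, the only tip is the point of $Z_a$ supplied by the scheme. In the remaining \emph{main case}, the tips are the points of $Z_a$ that are images of ends or are not simple. Tips can be recognized in polynomial time. The \emph{star} of $a$ is
\[
T_a=B(p,r)\cup\bigcup_{x^*\text{ a tip}}C(p,x^*).
\]
By Lemma~\ref{lem:spokes}, distinct stars meet only in common tips, and the only grid points within $2r$ of a star are its tips. Given a point that is not a grid point, we can find the star containing it, if any. We use rounding for the balls and part (c) for the spikes.

\subsection{The dynamic}

Fix $a$. Let $\ell$ be the sum of the coordinates, or minus this sum if the tip is $0$. Then $\ell(x^*-p)\ge\sigma$ for every tip. Let $\nu$ be the multiple of the first basis vector with $\ell(\nu)=1$. Put $h=\ell(x-p)$, and when $h>0$ write
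\[
x=p+h(\nu+y),\qquad y\in\ker\ell.
\]
We identify $\ker\ell$ with $\real^D$, where $D=d-1$, using the last $d-1$ coordinates. We call $h$ the \emph{height} and $y$ the \emph{direction} of $x$. A tip $x^*$ has coordinates $(y^*,h^*)$, and distinct tips have distinct directions by Lemma~\ref{lem:spokes}(a).

Take $\rho\ll\varrho$. If $y$ is within $5D\rho$ of the direction of a tip, then the point with direction $y$ at distance $r$ from $p$ lies in the spike of that tip. So Lemma~\ref{lem:spokes}(c) finds the tip from $y$.

In the main case, give an end $v$ of $\Gamma_a$ the position $y^*$ if $x^*=x(v)$ is simple, and the position $y^*+(\rho v/M,0,\dots,0)$ if it is not. Apply Theorem~\ref{thm:flow}, and then Lemma~\ref{lem:merge} with $Y$ the set of directions of the tips that are not simple. In the other two cases take the field $(1-s)y^*-y$, with $s=\cl(|y|-|y^*|-1)$.

In every case we obtain a tractable field $U$ whose rest points are exactly the directions of the tips, and whose trajectories all converge. It is gradient-like if all points of $Z_a$ are simple, and also outside the main case. Choose $R=2^{\poly}$ so that $U(y)=-y$ for $|y|\ge R$, and $|y^*|\le R-1$ for all tips.

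After these choices take $\eta\ll\rho$, and define a target height
\[
H(y)=\max\Bigl(\eta,\ \max_{\text{tips}}\bigl(h^*-|y-y^*|/\eta\bigr)\Bigr).
\]
It equals $\eta$ except very close to the direction of a tip, and $H(y^*)=h^*$. Define
\[
\tau(x)=\eta\nu+\cl(4h/\eta-1)\,\bigl[H(y)(\nu+y)+\eta U(y)-\eta\nu\bigr],
\]
where the second term is zero for $h\le\eta/4$. The bracket vanishes for $|y|\ge R$, so $\tau$ is tractable.

Next we need a cutoff function for the star. For $x\ne x^*$ let $\mu_{x^*}(x)=\min_{\lambda\ge1}|x^*+\lambda(x-x^*)-p|$, so that $x\in C(p,x^*)$ exactly when $\mu_{x^*}(x)\le\varrho$. Away from the tips put
\[
\beta(x)=\max\Bigl(\cl(2-2|x-p|/r),\ \max_{\text{tips}}\cl\bigl(2-2\mu_{x^*}(x)/\varrho\bigr)\Bigr).
\]
This function is continuous, vanishes outside $T_a$, and is positive in the interior of the ball and of each spike. It can be computed exactly by Lemma~\ref{lem:spokes}(c). Near the spike of $x^*$ the minimizing $\lambda$ is at most $2/|x-x^*|$, so the term for $x^*$ has local Lipschitz constant $2^{\poly}/|x-x^*|$.

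\begin{lem} \label{lem:target}
We have $p+\tau(x)\in X$ for all $x$. Also $\beta=1$ at every point, other than a tip, with $|y|\le R$ and $0<h\le H(y)$.
\end{lem}
\begin{proof}
If $h\le0$ or $H(y)=\eta$, the points in question are within $2^{\poly}\eta\le\varrho/2$ of $p$. Otherwise $H(y)=sh^*$ for a tip, where $|y-y^*|=\eta h^*(1-s)$. Since $U(y^*)=0$, both $H(y)(\nu+y)$ and $H(y)(\nu+y)+\eta U(y)$ differ from $s(x^*-p)$ by at most $2^{\poly}|y-y^*|\le(1-s)\varrho/2$. Here the factors $2^{\poly}$ do not depend on $\eta$. Adding $p$ to either vector therefore gives a point in the convex hull of $x^*$ and $B(p,\varrho/2)$. This hull lies in $X$ and contains $p$ and $p+\eta\nu$, and $\beta=1$ on it away from $x^*$. Both claims follow by convexity.
\end{proof}

We can now define the dynamic. Let $\kappa_i(x)$ be the minimum of $r$ and the distance from $x$ to the grid points that player $i$ accepts, and let $\theta=\gamma^2/(2d)$. Suppose that $x$ is not a grid point and lies in a star $T_{\bar a}$ with $\bar a_i=a_i$. Then player $i$ uses the functions $\beta$ and $\tau$ of $\bar a$, and sets
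\begin{equation} \label{eq:join}
V^i(x;a_i)=\kappa_i(x)\bigl[(1-\beta)(p^i-x^i)+\theta\beta\,(p^i+\tau^i-x^i)\bigr].
\end{equation}
At all other points she sets
\begin{equation} \label{eq:home}
V^i(x;a_i)=\kappa_i(x)\,(p^i-x^i).
\end{equation}

The profile $\bar a$ is read from $x$, so this rule depends only on $x$ and $a_i$. It can be evaluated exactly in polynomial time. By Lemma~\ref{lem:target} it always points toward a point of $X^i$, so $X$ is forward invariant. The two formulas agree when $\beta=0$. Player $i$ accepts every tip $x^*$ of a star in which she uses \eqref{eq:join}, so $\kappa_i(x)\le|x-x^*|$, and this cancels the singularity of $\beta$ at $x^*$. Hence $V^i$ is Lipschitz with constant $2^{\poly}$. The dynamic is uncoupled and tractable.

\subsection{Every trajectory converges}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Let $a$ be the true type profile and $p$ its home. Call the stars other than $T_a$ \emph{false}. Every point of $Z_a$ is a rest point. Within distance $r$ of $T_a$ all the $\kappa_i$ have a common value $\kappa$, which vanishes only at the tips.

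(\emph{Claim 1:} outside $T_a\cup Z_a$, the function $W(x)=\frac12\|x-p\|_2^2$ strictly decreases.)

If all players use \eqref{eq:home}, then $\dot W=-\sum_i\kappa_i\|x^i-p^i\|_2^2$. At a grid point every $x^i$ differs from $p^i$, and some $\kappa_i$ is positive because $x\notin Z_a$. At any other point every $\kappa_i$ is positive, and $x\ne p$. So $\dot W<0$.

Otherwise $x$ lies in a false star $T_{\bar a}$ and is not a grid point. Let $\kappa_0>0$ be the minimum of $r$ and the distance from $x$ to the grid. The players with $\bar a_i=a_i$ have $\kappa_i=\kappa_0$, and together they contribute at most $\kappa_0\theta d$ to $\dot W$. Every other player $j$ has $\kappa_j\ge\kappa_0$, and contributes at most $-\kappa_0\gamma^2$ by Lemma~\ref{lem:spokes}(b). There is at least one such player, so $\dot W<0$.

(\emph{Claim 2:} there is a continuous $F\ge0$, vanishing exactly on $T_a$, which strictly decreases while $0<F<\gamma r/2$.)

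False stars can touch $T_a$ at its tips, so we cannot simply use the distance to $T_a$. For a tip $x^*$ write $C=C(p,x^*)$ and $\widehat C=\prod_jC^j(p,x^*)\supseteq C$. Put
\[
F_{x^*}(x)=\max\bigl(\dist(x,\widehat C),\ \tfrac\gamma2\dist(x,C)\bigr),\qquad
F(x)=\min\Bigl(\dist(x,B(p,r)),\ \min_{\text{tips}}F_{x^*}(x)\Bigr).
\]
Suppose that $0<F(x)<\gamma r/2$. Then $x$ is outside $T_a$ but within distance $r$ of it. It suffices to show that a term attaining the minimum has negative right derivative. If $x$ is in no star, then $\dot x=\kappa(p-x)$, and this follows from (D3).

If $x$ is in a false star $T_{\bar a}$, it is far from $p$. So the minimum is attained by some $F_{x^*}$, and $\dist(x,C)<r$. The separation of the spokes forces $x\in C(\bar p,x^*)$, with the same $x^*$. By Lemma~\ref{lem:spokes}(b),
\[
\dist(x,\widehat C)\ge\gamma|x-x^*|\ge\gamma\dist(x,C).
\]
Hence $F_{x^*}=\max_j\dist(x^j,C^j(p,x^*))$ near $x$. A player with $\bar a_j=a_j$ has $x^j\in C^j(p,x^*)$, so she does not attain this maximum. The others move straight toward $p^j\in C^j(p,x^*)$, and (D3) applies. This proves the claim.

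It follows that $T_a$ is forward invariant. By (D2), a chain transitive set either lies in $T_a$ or is disjoint from it. In the second case, Claim~1 and (D2) show that $W$ is constant on it, so it is a single point of $Z_a$.

In $T_a$, away from the tips, all players use \eqref{eq:join}. Where $h\ge\eta/2$ this reads
\begin{equation} \label{eq:skew}
\dot y=\frac{\kappa\theta\beta\eta}{h}\,U(y),\qquad
\dot h=\kappa\bigl[\theta\beta\,(H(y)-h)-(1-\beta)h\bigr].
\end{equation}
Let $\Omega$ be the part of $T_a$ where $h\ge\eta/2$ and $|y|\le R$.

(\emph{Claim 3:} $\Omega$ is forward invariant, and trajectories in $T_a$ enter it in bounded time.)

Invariance follows from \eqref{eq:skew}, because $U$ preserves $\{|y|\le R\}$, and because $\dot h>0$ at $h=\eta/2$ by Lemma~\ref{lem:target}. A point of a spike at distance at least $r/2$ from $p$ has $h\ge r\sigma/8$ and $|y-y^*|<1$. So $T_a\setminus\Omega$ lies in $B(p,r)$, where $\kappa=r$.

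Follow a trajectory while it remains in $T_a\setminus\Omega$. When $|x-p|\ge r/4$ we have $\tau=\eta\nu$, so $|x-p|$ decreases at a rate bounded below. After a bounded time, therefore, $|x-p|\le r/2$ and $\beta=1$. From then on $\dot h\ge r\theta(\eta-h)$, so after a further bounded time $h\ge\eta/2$. Finally $|y|$ decays exponentially by \eqref{eq:skew} until it reaches $R$. This proves the claim. In particular, every compact invariant subset of $T_a$ lies in $\Omega$.

(\emph{Claim 4:} a nonempty compact invariant subset of $\Omega$ on which $y$ is constant is a tip.)

By \eqref{eq:skew} and Lemma~\ref{lem:target}, in $\Omega$ we have $\dot h>0$ when $h<H(y)$ and $\dot h<0$ when $h>H(y)$. So the set is the single rest point $(y,H(y))$. If this were not a tip, we would have $\kappa>0$ and $\beta=1$ there, and hence $U(y)=0$. But then $y=y^*$ and $H(y)=h^*$ for a tip, a contradiction.

(\emph{Part 1.}) A trajectory that meets $T_a$ enters $\Omega$. By \eqref{eq:skew}, $y$ then moves forward along a trajectory of $U$, for a finite or infinite total time. In either case $y$ converges, so the limit set is a tip by Claim~4.

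Now take a trajectory that never meets $T_a$. The function $W$ is nonincreasing along it, and so is constant on its limit set $\Lambda$. Either $\Lambda$ is a point of $Z_a$ or it lies in $T_a$. In the second case its points are limits of points outside $T_a$. Any of them that is not a tip has $\beta=0$ and $\dot W<0$, which is impossible. Since $\Lambda$ is connected, it is a single tip. Thus every trajectory converges to a point of $Z_a$, and there are no other rest points.

(\emph{Part 2.}) Suppose that $U$ is gradient-like, and let $W_U$ be a Lyapunov function for it on $\{|y|\le R\}$. At a point of $\Omega$ with $\beta=0$ the velocity is $\kappa(p-x)$. This points into the interior of the ball or spike containing $x$, so $\beta$ immediately becomes positive. By \eqref{eq:skew}, $W_U(y)$ therefore strictly decreases in $\Omega$ unless $y$ is a rest point of $U$. By (D1) and (D2), $y$ is constant on any chain transitive subset of $\Omega$, and Claim~4 shows that this subset is a tip. The dynamic is gradient-like.

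(\emph{Part 3.}) Let $x^*=x(v)$ for a sink $v$. All trajectories converge and the rest points are isolated, so it suffices to prove Lyapunov stability. Suppose it fails. Then for a sufficiently small ball around $x^*$, trajectories starting arbitrarily close to $x^*$ reach its boundary. Taking a limit gives a nonconstant trajectory $x(t)$, $t\le0$, inside the ball. By the Lyapunov function from Part~2, $x(t)\to x^*$ as $t\to-\infty$.

The function $F$ is nonincreasing along this trajectory, so $F=0$ on it, and it lies in $\Omega$. Since $y^*$ is stable for $U$, \eqref{eq:skew} gives $y(t)=y^*$ for all $t\le0$. But points of $\Omega$ with direction $y^*$ move toward $x^*$, a contradiction.
\end{proof}

\section{Uncoupled dynamics converge to Nash equilibria} \label{sec:games}

It remains to supply search schemes. In the first two theorems, a single algorithm serves for all values of the parameters.

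\begin{thm} \label{thm:two}
For $m,n\ge3$ and $b\ge1$ there is an uncoupled dynamic for the $m\times n$ games with payoffs in $\{1,\dots,2^b\}$, tractable with $L=mnb$, that has the following properties.
\begin{enumerate}
\item In every game, every trajectory converges to a Nash equilibrium.
\item In every nondegenerate game, the dynamic is gradient-like and its rest points are exactly the Nash equilibria. In particular, a unique equilibrium is globally asymptotically stable.
\item In every nondegenerate game with $m+n\ge7$ and no pure equilibrium, all equilibria of index $+1$ are asymptotically stable.
\end{enumerate}
\end{thm}
\begin{proof}
We use the Lemke--Howson graph \cite{lh}, with lexicographic pivoting and Shapley's orientation \cite{shapley74}; see \cite{vs,papa94}. For payoff matrices $A$ and $B$, consider the system
\[
A\zeta+s=\mathbf1,\qquad B^T\xi+s'=\mathbf1,\qquad\xi,\zeta,s,s'\ge0.
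\]
Take its lexicographically feasible bases that are complementary, or almost complementary with a fixed missing label. Joined by oriented complementary pivots, they form a line system. The root is the basis with $\xi=\zeta=0$, and the ends are all the other complementary bases in it. Normalizing $\xi$ and $\zeta$ at an end $v$ gives an equilibrium $x(v)$, whose coordinates have a common denominator at most some $K=2^{\poly}$. In a nondegenerate game the sinks give the equilibria of index $+1$.

Let a player accept a grid point if her regret there is zero. This depends only on her own matrix, and $Z_a$ is the set of equilibria on the grid.

Call an equilibrium with supports $I,J$ simple if $|I|=|J|$, the sets $I$ and $J$ are exactly the pure best responses, and the submatrices $A_{IJ}$ and $B_{IJ}$ are nonsingular. The corresponding solution of the system has exactly $m+n$ positive variables, and their columns form a basis. So a simple equilibrium comes from exactly one end, which can be read from its supports. In a nondegenerate game every equilibrium is simple \cite{vs}, and hence lies in $Z_a$.

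If $d=4$ the game is $3\times3$, and we find an end by enumerating the bases. We have a search scheme, and Theorem~\ref{thm:scheme} applies.
\end{proof}

When the whole game is known to both players, $b$ can be read from the input, and games in which a player has at most two strategies can be solved directly. So Theorem~\ref{thm:two} also shows that, for two players, the Impossibility Conjecture \cite{bpp} can hold only if $\mathrm{P}=\mathrm{PPAD}$ (compare \cite{wang}). Adding uncoupledness at a known precision, or requiring a Lyapunov function in nondegenerate games, does not repair it.

With three or more players equilibria can be irrational, and the standard computational problem asks for an approximate equilibrium.

\begin{thm} \label{thm:many}
Let $N\ge2$, let all $n_i\ge3$, and let $\varepsilon=2^{-b}$ with $b\ge1$. There is an uncoupled dynamic for the games with real payoffs in $[0,1]$ which in every game is gradient-like and has only $\varepsilon$-Nash equilibria as rest points. It reads $b+2$ binary places of each payoff, and is tractable with $L=(b+3)N\prod_in_i$.
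\end{thm}
\begin{proof}
A player's type is her payoff table rounded down to multiples of $\varepsilon/4$. She accepts a grid point if her regret in the rounded game is at most $\varepsilon/2$. Every point of $Z_a$ is then an $\varepsilon$-Nash equilibrium of the true game.

Finding an approximate equilibrium, with the accuracy given in binary, is in PPAD \cite{dgp,ey}. That is, there is a line system $\Gamma_a$ and a polynomial-time map taking each end $v$ to an $(\varepsilon/4)$-Nash equilibrium $\tilde x(v)$ of the rounded game.

Take $\omega\ll\varepsilon$. Round each coordinate of $(1-\omega)\tilde x(v)$ down to a multiple of $\omega$, and add $\omega v/M$ to the first coordinate. The resulting point $x(v)$ lies in $X$ and is within $2\omega$ of $\tilde x(v)$. With $K=M/\omega$ it belongs to $Z_a$. Its first coordinate determines $v$, so we may declare every point of $Z_a$ simple. If $d=4$, we obtain a point of $Z_a$ by rounding an exact equilibrium. Now apply Theorem~\ref{thm:scheme}.
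\end{proof}

Without the requirement of efficiency, we can reach exact equilibria for any number of players.

\begin{thm} \label{thm:finite}
Let $N\ge2$, let all $n_i\ge3$, and give each player a finite list of real payoff tables. There is a Lipschitz uncoupled dynamic which, in every game formed from these lists, is gradient-like and has only Nash equilibria as rest points.
\end{thm}
\begin{proof}
Number the tables in each list, and choose one equilibrium $x_a$ of each game $a$. Use this finite set of points as the grid, and let a player accept a point if her regret is zero. Make $x_a$ the only tip of $a$, so that no line system is needed.

In Section~\ref{sec:uncouple}, the arithmetic form of the grid is used only to obtain algorithms and explicit bounds. For any finite grid, a small enough $t$ makes $\alpha_i$ determine the first two coordinates of player $i$. The $\alpha_i$ and the brackets in \eqref{eq:det} take finitely many values, so their nonzero values are bounded away from zero. Hence Lemma~\ref{lem:spokes}(a) and (b) hold when the remaining parameters are chosen small enough in turn. The construction and the convergence proof are otherwise unchanged. With a single tip $U$ is gradient-like, and therefore so is the dynamic.
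\end{proof}

\section{Conclusions and open problems} \label{sec:conclusions}

We have shown that players who know only their own payoffs, remember nothing, move continuously and compute in polynomial time can converge to a Nash equilibrium from every starting point. This does not weaken the case for studying the cycles of natural dynamics. It does show that, at any fixed precision, information, topology and computation are not enough to explain them. An impossibility theorem in this setting must assume something more about how players behave. Several questions remain.

\begin{itemize}
\item (Unknown precision:) Is there a single uncoupled Lipschitz dynamic that converges to an exact equilibrium in all nondegenerate two-player games with real payoffs? Our players stop at only finitely many points. For a continuum of games they must stop on a continuum, where they can no longer push the state out of a false star.

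\item (Improving dynamics:) Suppose that each player must always move in a direction that does not lower her current payoff. For which games does a convergent dynamic still exist? An answer would identify the cycles that are stable for every such dynamic, and would complement the test of \cite{bp}.

\item (The remaining cases:) Our construction needs two coordinates per player, so it excludes players with two strategies, as in Jordan's game. We also do not know whether Theorem~\ref{thm:finite} can be made tractable for three or more players with $b$-bit payoffs.
\end{itemize}

\end{document}
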